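\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\id}{id}

\title[Linear extensions via vector bundles]{Linear extensions of sextic del Pezzo fibrations via vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E25, 14E30, 14J60.}

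\begin{document}

\begin{abstract}
Fukuoka proved that a sextic del Pezzo fibration over a curve is a relative linear section of two smooth Mori fiber spaces, with general fibers $(\P^1)^3$ and $(\P^2)^2$, and he determined the normal bundles. We give a short proof which treats both embeddings at once and involves no birational modification. The ambient space is a subscheme of a Grassmann bundle, and the embedding is defined by a vector bundle. His formulae for the intermediate Jacobian and the anticanonical degree follow as by-products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
A smooth del Pezzo surface of degree $6$ has three conic bundle structures and two birational morphisms to $\P^2$. Taking products, one embeds it as the linear sections
\begin{equation}\label{eq-classical}
\{x_0y_0z_0=x_1y_1z_1\}\subset(\P^1)^3,
\qquad
\{x_0y_0=x_1y_1=x_2y_2\}\subset(\P^2)^2 .
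\end{equation}
In a fibration, the monodromy permutes these five morphisms, and they need not extend to the singular fibers, which can even be non-normal. The point of this paper is that the \emph{direct sum} of the line bundles defining either embedding always extends to a vector bundle on the total space, and that this bundle relativizes \eqref{eq-classical}.

\subsection{Known results}
By a \emph{sextic del Pezzo fibration} we mean an extremal contraction $\vp\colon X\to C$ from a smooth projective $3$-fold to a curve whose general fiber has degree $6$. Relative projective models of del Pezzo fibrations of other degrees go back to Mori \cite{Mori82} and Fujita \cite{Fujita90}, among others.

The sextic case was settled by Fukuoka \cite{Fukuoka}, and we know of no other proof of his theorem. He blows up a section of $\vp$ and runs a $2$-ray game to reach a quadric fibration. From there he builds the two ambient spaces separately, by flops and divisorial contractions in dimensions $4$ and $5$. The second construction also needs a characterization of a nef bundle of rank $3$ on a quadric and a relative form of the Hartshorne--Serre correspondence. Other related work is discussed in Section~\ref{sec-related}.

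\subsection{Main results}
Fix a sextic del Pezzo fibration $\vp\colon X\to C$.

\subsubsection{Associated coverings}
The geometric generic fiber of $\vp$ carries two classes $h_1,h_2$ of twisted cubics and three classes $f_1,f_2,f_3$ of conics. The absolute Galois group of $\C(C)$ permutes each set. Since $\rho(X/C)=1$, an invariant class is proportional to the canonical class. So none of the five classes is fixed, and both actions are transitive. They define coverings $p_B\colon B\to C$ and $p_T\colon T\to C$ of degrees $2$ and $3$ by smooth connected projective curves. These are the associated coverings of \cite{Fukuoka}. We treat the following two cases together.
\[
\begin{array}{|c|c|c|c|}
\hline
S & S' & d=\deg p_S & r=\deg p_{S'}\\
\hline\hline
T & B & 3 & 2\\
\hline
B & T & 2 & 3\\
\hline
\end{array}
\]
Note that $dr=6$ and $d(r-1)=d^{\,r-1}=r+1$. We put $\mc A_S:=p_{S*}\mc O_S$.

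\subsubsection{Relative linear extensions}
The two cases of the next statement are the two embedding theorems of \cite[\S1.3.3]{Fukuoka}.

\begin{mainthm}[Fukuoka]\label{mainthm-emb}
Set $\mc G:=(\mc A_{S'}/\mc O_C)\otimes\omega_C^{-1}$, a vector bundle of rank $r-1$. There are a smooth projective variety $M$ of dimension $r+2$, an extremal contraction $\psi\colon M\to C$ and a divisor $H$ on $M$ with the following properties.
\begin{enumerate}
\item All smooth fibers of $\psi$ are isomorphic to $(\P^{r-1})^d$.
\item $\mc O_M(K_M+rH)\simeq\psi^*\det\mc G$.
\item $X$ is isomorphic over $C$ to the zero scheme of a section of $\mc O_M(H)\otimes\psi^*\mc G^\vee$.
\end{enumerate}
\end{mainthm}

\subsubsection{Formulae for invariants}
The same method recovers the theorem of \cite[\S1.3.2]{Fukuoka}, which is not needed for Theorem~\ref{mainthm-emb}. Let $\mc J(X)$ be the intermediate Jacobian.

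\begin{mainthm}[Fukuoka]\label{mainthm-inv}
\begin{enumerate}
\item There is an isomorphism of complex tori $\mc J(X)\times\Jac(C)\simeq\Jac(B)\times\Jac(T)$. For $C=\P^1$ it respects the principal polarizations.
\item $(-K_X)^3=22-6g(B)-4g(T)-12g(C)$.
\end{enumerate}
\end{mainthm}

We do not reprove the classification of singular fibers, which \cite{Fukuoka} gives as an application, and we do not use it.

\subsubsection{The method}
On $X\times_CS$ there is a tautological divisor class. Its direct image on $X$ is a vector bundle $\mc E$ of rank $d$ with an action of $\mc A_S$. We define $M$ as a space of $d$-dimensional quotient modules of $\vp_*\mc E$, so that $\mc E$ gives a morphism $X\to M$. Smoothness of $M$ is a statement about matrices of size at most $3$. A degree count in $\P^5$ shows that $X$ is a linear section, and the conormal sequence identifies $\mc G$.

\subsection{Organization of this paper}
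Section~\ref{sec-bundle} constructs $\mc E$, and Section~\ref{sec-ambient} constructs $M$. Theorems~\ref{mainthm-emb} and~\ref{mainthm-inv} are proved in Sections~\ref{sec-proof} and~\ref{sec-inv}. Section~\ref{sec-related} records the sources of the ideas we use.

\subsection{Notation and Conventions}
The ground field is $\C$.

(1) An \emph{extremal contraction} is a surjection with connected fibers, relative Picard number $1$ and relatively ample anticanonical divisor. Projective spaces and Grassmannians parametrize quotients. A subscript $t$ or $s$ denotes restriction to the scheme-theoretic fiber over that point. We often write $p$ and $\mc A$ for $p_S$ and $\mc A_S$.

(2) For general $t\in C$, a point $s\in S_t$ corresponds to a class $D_s$ on $X_t$. We have $-K_{X_t}\cdot D_s=r$, $D_s^2=r-2$ and $\sum_{s\in S_t}D_s=-K_{X_t}$. For any $D,D'$ among the five classes,
\begin{equation}\label{eq-gram}
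D\cdot D'-1=
\begin{cases}
1&\text{if }\{D,D'\}=\{h_1,h_2\},\\
-1&\text{if }D=D'=f_i\text{ for some }i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

(3) About singular fibers we quote only the following theorem. It is also used in \cite{Fukuoka}.

\begin{thm}\label{thm-known}
Every fiber $X_t$ is an integral Gorenstein surface, and $\mc O_{X_t}(1):=\omega_{X_t}^{-1}$ is very ample.
\end{thm}

Integrality is part of \cite[Theorem~(3.5)]{Mori82}. Very ampleness holds for every integral Gorenstein del Pezzo surface of degree at least $3$ over $\C$. See \cite[\S4]{HW81} for normal surfaces and \cite[Corollary~4.10]{Reid94} for non-normal ones.

\section{Vector bundles attached to the associated coverings}\label{sec-bundle}

\subsection{Sheaves on curves of genus one}

\begin{lem}\label{lem-curve}
Let $\Gamma$ be an integral projective curve with $\omega_\Gamma\simeq\mc O_\Gamma$, and let $L,L'$ be torsion-free sheaves of rank $1$ on $\Gamma$.
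\begin{enumerate}
\item $H^0(L)=0$ if $\chi(L)<0$, and $H^1(L)=0$ if $\chi(L)>0$.
\item $L$ is globally generated if $\chi(L)\ge2$.
\item Suppose that $\chi(L)=r\in\{2,3\}$ and $\chi(L')=r-6$. Then the kernel $N$ of $H^0(L)\otimes\mc O_\Gamma\to L$ satisfies $\Hom(N,L')=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A non-zero map between torsion-free sheaves of rank $1$ is injective with cokernel of finite length, so it does not decrease $\chi$. Now use $\chi(\mc O_\Gamma)=0$ and $H^1(L)^\vee=\Hom(L,\mc O_\Gamma)$.

(2) Otherwise all sections lie in a subsheaf $L_1$ of colength $1$. But (1) gives $h^0(L_1)=h^0(L)-1$.

(3) We have $H^0(N)=0$ and $\chi(N)=-r$. The kernel $N'$ of a non-zero map $N\to L'$ would have rank $r-2$ and $\chi(N')\ge6-2r$. If $r=2$, then $N'=0$, a contradiction. If $r=3$, then $N'$ is a non-zero subsheaf of a trivial bundle, so $H^1(N')^\vee=\Hom(N',\mc O_\Gamma)\ne0$. As $H^0(N')=0$, we get $\chi(N')<0$, again a contradiction.
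\end{proof}

\subsection{Construction of the bundle}

\begin{prop}\label{prop-bundle}
There are a vector bundle $V$ of rank $r$ on $S$ and an exact sequence of $\vp^*\mc A$-modules
\begin{equation}\label{eq-E}
0\to\mc K\to\vp^*\mc V\to\mc E\to0,\qquad \mc V:=p_*V,
\end{equation}
all locally free over $\mc O_X$, with the following properties.
\begin{enumerate}
\item $\mc E$ is an invertible $\vp^*\mc A$-module on the smooth locus of $\vp$, and $\mc E_t\simeq\bigoplus_{s\in S_t}\mc O(D_s)$ for general $t$. Moreover $\det\mc E\simeq\omega_X^{-1}$.
\item For every $t$, the map $\mc V_t\to H^0(\mc E_t)$ is bijective, $H^i(\mc E_t)=0$ for $i>0$, and $H^i(\mc E_t^\vee)=0$ for all $i$.
\item $R^2\vp_*(\mc K\otimes\mc E^\vee)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} The variety $X_S:=X\times_CS$ is flat over $S$ with integral Gorenstein fibers and smooth general fiber, so it is normal. By the definition of $S$, its geometric generic fiber carries a tautological class which is Galois invariant over $\C(S)$. The Brauer group of $\C(S)$ vanishes by Tsen's theorem, so this class comes from a line bundle on the generic fiber. Let $D\subset X_S$ be the closure of a smooth member of its linear system, and let $\mc F:=\mc O_{X_S}(D)$ be the associated reflexive sheaf.

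Fix any $s\in S$ and put $t=p(s)$. Since $\mc F$ is flat over $S$ and satisfies Serre's condition $(S_2)$, the sheaf $\mc F_s$ on $X_t$ is torsion-free of rank $1$. Riemann--Roch on a general fiber gives
\[
\chi(\mc F_s(n))=(n+1)(3n+r).
\]

\smallskip\noindent\textbf{Step 2.} We show that $\mc F_s$ is Cohen--Macaulay. This can fail at only finitely many points. A general hyperplane section $\Gamma$ of $X_t$ avoids them and is integral, with $\omega_\Gamma\simeq\mc O_\Gamma$. So $L:=\mc F_s|_\Gamma$ is torsion-free of rank $1$, and $\chi(L(n))=6n+r$. Apply Lemma~\ref{lem-curve}~(1) to
\[
0\to\mc F_s(n-1)\to\mc F_s(n)\to L(n)\to0 .
\]
For $n\le-1$, the first map is bijective on $H^0$ and injective on $H^1$. For $n\ge0$, it is surjective on $H^1$ and bijective on $H^2$. Letting $n\to\pm\infty$, we find that $H^0(\mc F_s(n))=0$ for $n\le-1$ and $H^2(\mc F_s(n))=0$ for $n\ge-1$. Since $\chi(\mc F_s(-1))=0$, we get $H^1(\mc F_s(-1))=0$, and hence $H^1(\mc F_s(n))=0$ for all $n$.

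The vanishing of $H^0$ and $H^1$ for $n\ll0$ means that $\mc F_s$ is Cohen--Macaulay. We have also seen that $\mc F_s(-1)$ has no cohomology and that $\mc F_s$ has no higher cohomology. Hence the direct image $V$ of $\mc F$ on $S$ is a bundle of rank $r$ with $V_s=H^0(\mc F_s)$.

\smallskip\noindent\textbf{Step 3.} Let $x\in X_t$. The tangent space of $X_t$ at $x$ has dimension at most $3$, whereas $h^0(\mc O_{X_t}(1))\ge7$. So $X_t$ is not a cone with vertex $x$. By Bertini's theorem, a general hyperplane section $\Gamma$ through $x$ is integral away from $x$. It is Cohen--Macaulay, hence integral. By Step~2, $L=\mc F_s|_\Gamma$ is torsion-free and $H^0(L)=V_s$. Lemma~\ref{lem-curve}~(2) now shows that $\mc F_s$ is globally generated at $x$. Thus we have an exact sequence of sheaves flat over $S$,
\begin{equation}\label{eq-F}
0\to\mc K'\to V\otimes\mc O_{X_S}\to\mc F\to0 .
\end{equation}
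The restriction $\mc K'_s|_\Gamma$ is the sheaf $N$ of Lemma~\ref{lem-curve}~(3). So for $s'\in S_t$, every map $\mc K'_s\to\mc F_{s'}(-1)$ vanishes on all these curves $\Gamma$. As the target is torsion-free,
\begin{equation}\label{eq-hom}
\Hom(\mc K'_s,\mc F_{s'}(-1))=0 .
\end{equation}

\smallskip\noindent\textbf{Step 4.} Define \eqref{eq-E} as the direct image of \eqref{eq-F} under the finite morphism $X_S\to X$. By Step~2, $\mc F$ is Cohen--Macaulay of dimension $3$. Hence so is $\mc E$, and it is locally free because $X$ is smooth.

Over the smooth locus of $\vp$, the variety $X_S$ is smooth and $\mc F$ is invertible. This gives the first sentence of (1). The line bundle $\det\mc E\otimes\omega_X$ is trivial on the generic fiber, so it comes from $C$, all fibers being integral. Twisting $\mc F$ by $\mc O_S(\pm s)$ changes $\det\mc E$ by $\pm X_{p(s)}$ and does not affect Steps~2 and~3. We may therefore assume that $\det\mc E\simeq\omega_X^{-1}$.

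A composition series of $\mc O_{S_t}$ filters the restriction of \eqref{eq-E} to $X_t$. The graded pieces are the restrictions of \eqref{eq-F} over points of $S_t$. Thus (2) follows from Step~2 and Serre duality. Likewise \eqref{eq-hom} gives
$H^2(\mc K_t\otimes\mc E_t^\vee)^\vee=\Hom(\mc K_t,\mc E_t(-1))=0$, which proves (3).
\end{proof}

\subsection{The sheaf $R^1\vp_*\Omega_X$}
Let $\mc P$ be the quotient of $R^1\vp_*\Omega_X$ by its torsion. It is a bundle of rank $4$, with general fiber $H^1(\Omega_{X_t})=\Pic(X_t)\otimes\C$. The Atiyah class $\at(\mc E)\in H^1(X,\mc End(\mc E)\otimes\Omega_X)$ defines an $\mc O_C$-linear map
\[
\alpha_S\colon\mc A_S\to\mc P,\qquad a\mapsto\tr(a\cdot\at(\mc E)).
\]
We normalize it so that the Atiyah class of a line bundle is its first Chern class. On a general fiber, $\alpha_S$ is then $a\mapsto\sum_{s\in S_t}a(s)D_s$. In particular $\alpha_B(1)=\alpha_T(1)$.

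On $\mc A_B\oplus\mc A_T$, let $\alpha:=\alpha_B+\alpha_T$, and let $w$ be the sum of the two trace maps to $\mc O_C$.

\begin{lem}\label{lem-hodge}
The map $(\alpha,w)\colon\mc A_B\oplus\mc A_T\to\mc P\oplus\mc O_C$ is an isomorphism. In particular, $\alpha$ is surjective.
\end{lem}

\begin{proof}
Let $\widetilde D$ be a resolution of the surface $D$ of Step~1 above, with its morphisms $\gamma\colon\widetilde D\to S$ and $\nu\colon\widetilde D\to X$. The natural maps $\nu^*\Omega_X\to\Omega_{\widetilde D}\to\omega_{\widetilde D/S}$ and the trace of $\gamma$ give
\[
R^1\vp_*\Omega_X\to p_*R^1\gamma_*\omega_{\widetilde D/S}\to\mc A_S .
\]
On a general fiber this sends a class $c$ to $(c\cdot D_s)_{s\in S_t}$. Doing this for $S=B$ and $S=T$, we obtain $\beta\colon\mc P\to\mc A_B\oplus\mc A_T$.

Let $w'\colon\mc O_C\to\mc A_B\oplus\mc A_T$ send $1$ to $(1,1)$, and let $\iota$ be the involution of $B$ over $C$. By \eqref{eq-gram}, the identity
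\[
\beta\alpha-w'w=\iota^*\oplus(-\id)
\]
holds on general fibers, hence everywhere. The right-hand side is invertible. So $(\alpha,w)$ is a split injection between bundles of rank $5$.
\end{proof}

\section{The ambient fibrations}\label{sec-ambient}

Let $G\to C$ be the Grassmann bundle of rank $d$ quotients $\mc V\to\mc Q$. Define the closed subscheme $M\subset G$ by two conditions:
\begin{itemize}
\item the kernel of $\mc V\to\mc Q$ is stable under $\mc A$;
\item every local section of $\mc A$ has the same trace on $\mc Q$ as on $\mc A$.
\end{itemize}
Let $\psi\colon M\to C$ be the projection and put $\mc O_M(H):=\det\mc Q$.

Let $M^\circ\subset M$ be the open set where $\mc Q$ is an invertible $\psi^*\mc A$-module. For such quotients the trace condition is automatic, so the fibers of $M^\circ$ have a simple description. Fix $t\in C$ and put
\[
A:=\mc A_t,\qquad W:=\Hom_A(\mc V_t,A)\simeq A^r\simeq\C^6 .
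\]
The surjections form an open set $W^\circ\subset W$ whose complement has codimension $r\ge2$. The natural morphism
\begin{equation}\label{eq-torsor}
q\colon W^\circ\to M_t^\circ
\end{equation}
is a torsor under the connected group $A^\times$, and $q^*\mc Q=A\otimes\mc O_{W^\circ}$. In particular, $M_t^\circ$ is smooth and irreducible of dimension $6-d=r+1$.

\begin{prop}\label{prop-ambient}
\begin{enumerate}
\item $M$ is a smooth projective variety of dimension $r+2$. Every fiber $M_t$ is integral, and $\dim(M_t\setminus M_t^\circ)\le2$.
\item $M_t$ is smooth if and only if $p$ is unramified over $t$. In that case $M_t=\prod_{s\in S_t}\P(V_s)$ and $\mc O_{M_t}(H)=\mc O(1,\dots,1)$.
\item $\psi$ is an extremal contraction, and $K_M+rH\in\psi^*\Pic(C)$.
\end{enumerate}
\end{prop}

\begin{proof}
Work over a small disc $\Delta$ with coordinate $z$ centered at $t$. There $\mc A=\prod_i\mc O_\Delta[u_i]/(u_i^{e_i}-z)$ and $\mc V\simeq\mc A^r$. The idempotents split $\mc Q$ into summands $\mc Q_i$, and the trace condition forces $\mc Q_i$ to have rank $e_i$. Accordingly $\psi^{-1}(\Delta)$ is a fiber product over $\Delta$, with one factor for each $i$. A factor with $e_i=1$ is $\P^{r-1}\times\Delta$. Since $d\le3$, there is at most one other factor, say with $e=e_i\in\{2,3\}$.

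Consider the frame bundle of $\mc Q_i$ over this factor. It parametrizes the $e\times e$ matrix $U$ by which $u_i$ acts, together with $r$ vectors generating $\C^e$ as a $\C[U]$-module. The equations are
\[
\tr U=\dots=\tr U^{e-1}=0,\qquad U^e=z\cdot\id .
\]
By Newton's identities and the Cayley--Hamilton theorem, the first equations imply that $U^e$ is scalar. So the last one merely says that $z=\frac1e\tr U^e$. The frame bundle is therefore open in
\[
\mathfrak{sl}_2\times\C^{2r}\quad(e=2),
\qquad
\{U\in\mathfrak{sl}_3\mid\tr U^2=0\}\times\C^{3r}\quad(e=3).
\]
The quadric cone here is singular only at $U=0$. This point does not occur, because $e=3$ forces $r=2$, and two vectors do not span $\C^3$. Hence $M$ is smooth of pure dimension $r+2$.

The fiber $z=0$ corresponds to nilpotent $U$, and $M_t^\circ$ corresponds to those $U$ with a single Jordan block. The nilpotent cone is irreducible. Its orbits have dimensions $2,0$ for $e=2$ and $6,4,0$ for $e=3$. So $M_t^\circ$ is dense in $M_t$, and its complement has dimension at most $r-1\le2$. The Cartier divisor $M_t$ is thus integral, which proves (1).

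In the ramified case, take a nilpotent $U$ with exactly two Jordan blocks. It occurs because $r\ge2$. At such a point $U^{e-1}=0$, so $dz=\tr(U^{e-1}dU)$ vanishes and $M_t$ is singular. The unramified case of (2) is clear.

Finally, the Galois group permutes the $d$ factors of the geometric generic fiber transitively. Since all fibers are integral, $\Pic(M)=\Z H\oplus\psi^*\Pic(C)$. The divisor $H$ is $\psi$-ample, and $K_M+rH$ is trivial on a general fiber. This proves (3).
\end{proof}

\section{Proof of Theorem~\ref{mainthm-emb}}\label{sec-proof}

\noindent\textbf{Step 1.} We construct the morphism and the equations. The quotient $\mc E$ in \eqref{eq-E} satisfies the trace condition on the smooth locus of $\vp$, hence everywhere. It defines a morphism $j\colon X\to M$ over $C$ with $j^*\mc Q=\mc E$, which sends that locus into $M^\circ$. Since $j^*H\sim-K_X$ is $\vp$-ample, $j$ is finite. On a general fiber, $j$ is the embedding \eqref{eq-classical}, a linear section of codimension $r-1$. Hence
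\[
\mc N:=\Ker\bigl(\psi_*\mc O_M(H)\to\vp_*\omega_X^{-1}\bigr)
\]
has rank $r-1$. It is a subbundle because the target is torsion-free. So $\mc N_t\to H^0(M_t,\mc O(H))$ is injective for every $t$.

Let $X'\subset M$ be the zero scheme of the tautological section of $\mc O_M(H)\otimes\psi^*\mc N^\vee$. Then $j$ factors through $X'$, and $X\to X'$ is an isomorphism over a dense open subset of $C$.

\smallskip\noindent\textbf{Step 2.} We show that $X\to X'$ is an isomorphism.

\begin{claim}\label{claim-reduced}
For every $t$, the scheme $X'_t\cap M_t^\circ$ is generically reduced of pure dimension $2$.
\end{claim}

\begin{proof}
We use the torsor \eqref{eq-torsor}. Let $\widehat X\subset W$ be the closure of $q^{-1}(j(X_t^{\mathrm{sm}}))$. It is an irreducible cone, stable under $A^\times$, so its linear span $W'$ is an $A$-submodule of $W$. Suppose that $W'\ne W$. Then $W/W'$ has a simple quotient, and this embeds in the Artinian ring $A$. We obtain a non-zero element $v\in\Hom_A(W,A)=\mc V_t$ which kills $W'$. As a section of $\mc E_t$, it vanishes on $X_t^{\mathrm{sm}}$, contrary to Proposition~\ref{prop-bundle}~(2). Thus $\widehat X$ spans $W$.

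A section of $\det\mc Q$ on $M_t$ pulls back to a function on $W^\circ$ which is homogeneous of degree $d$. This function extends to a form of degree $d$ on $W$. So $\mc N_t$ gives a non-zero cubic if $r=2$, and two independent quadrics if $r=3$, all vanishing on $\widehat X$. The quadrics are irreducible, because $\widehat X$ lies in no hyperplane. In both cases the forms therefore define a complete intersection $\Sigma\subset\P^5$ of codimension $r-1$ and degree $r+1$.

An irreducible component of $\Sigma$ whose cone contains $\widehat X$ spans $\P^5$. With its reduced structure, it thus has degree at least $(r-1)+1=r$. As $\deg\Sigma=r+1<2r$, every component of $\Sigma$ has multiplicity one. The cone over $\Sigma$ meets $W^\circ$ in $q^{-1}(X'_t\cap M_t^\circ)$, and $q$ is smooth and surjective. The claim follows.
\end{proof}

By Claim~\ref{claim-reduced} and Proposition~\ref{prop-ambient}~(1), all fibers of $X'$ have dimension at most $2$. On the other hand, $X'$ is locally defined by $r-1$ equations, so its components have dimension at least $3$. Hence they all dominate $C$. It follows that $X'=j(X)$ as sets, and that $X'$ is a local complete intersection.

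In particular, each $X'_t$ is irreducible and meets $M_t^\circ$. By Claim~\ref{claim-reduced} this Cartier divisor is generically reduced, so $X'$ is regular at its generic point. Thus $X'$ is regular in codimension one, and hence normal. The finite birational morphism $X\to X'$ is therefore an isomorphism.

We identify $X$ with $X'$. Write $\mc O_M(K_M+rH)=\psi^*\mc L$ by Proposition~\ref{prop-ambient}~(3). Adjunction and $H|_X\sim-K_X$ give $\vp^*\mc L\simeq\vp^*\det\mc N$, so
\begin{equation}\label{eq-K}
\mc O_M(K_M+rH)\simeq\psi^*\det\mc N .
\end{equation}

\smallskip\noindent\textbf{Step 3.} It remains to prove that $\mc N\simeq\mc G$. The conormal sequence of $X\subset M$ reads
\[
0\to\omega_X\otimes\vp^*\mc N\to\Omega_M|_X\to\Omega_X\to0 .
\]
Its middle term is a quotient of $\Omega_G|_X$, which is an extension of $\mc K\otimes\mc E^\vee$ by $\vp^*\omega_C$. The functor $R^2\vp_*$ is right exact, and $R^2\vp_*\mc O_X=0$. So Proposition~\ref{prop-bundle}~(3) gives
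\begin{equation}\label{eq-R2}
R^2\vp_*(\Omega_M|_X)=0 .
\end{equation}
Since $R^2\vp_*\omega_X\simeq\omega_C$, the connecting homomorphism induces a surjection
\[
\delta\colon\mc P\to\mc N\otimes\omega_C .
\]
The class $\tr(a\cdot\at(\mc E))$ is the restriction of the class $\tr(a\cdot\at(\mc Q))$ from $M$. Hence $\delta\alpha_S=0$, and also $\delta\alpha_{S'}(1)=\delta\alpha_S(1)=0$. By Lemma~\ref{lem-hodge}, the map $\delta\alpha_{S'}$ therefore induces a surjection
\[
\mc A_{S'}/\mc O_C\to\mc N\otimes\omega_C .
\]
Both sides are locally free of rank $r-1$, so it is an isomorphism. Thus $\mc N\simeq\mc G$. Together with Proposition~\ref{prop-ambient} and Step~2, this proves Theorem~\ref{mainthm-emb}. \qed

\section{Proof of Theorem~\ref{mainthm-inv}}\label{sec-inv}

(1) By \eqref{eq-R2} we have $R^2\vp_*\Omega_X=0$. The Leray spectral sequence and Lemma~\ref{lem-hodge} then give
\[
h^{1,2}(X)=h^1(C,\mc P)=g(B)+g(T)-g(C).
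\]
Now we repeat the proof of Lemma~\ref{lem-hodge} in integral cohomology modulo torsion. On $\Lambda:=H^1(B)\oplus H^1(T)$, let $\Phi\colon\Lambda\to H^3(X)$ be the sum of the two maps $\nu_*\gamma^*$, and let $w\colon\Lambda\to H^1(C)$ be the sum of the two maps $p_*$. Their transposes $\Phi'$ and $w'$ have components $\gamma_*\nu^*$ and $p^*$.

For $S_1,S_2\in\{B,T\}$, the corresponding block of $\Phi'\Phi$ is induced by a composite of correspondences. This composite is a $1$-cycle supported on $S_1\times_CS_2$, with multiplicity $D_{s_1}\cdot D_{s_2}$ at a general point $(s_1,s_2)$ of each component. The same block of $w'w$ is induced by $S_1\times_CS_2$ with multiplicity one. So \eqref{eq-gram} gives
\[
\Phi'\Phi-w'w=\iota^*\oplus(-\id).
\]
Hence $(\Phi,w)\colon\Lambda\to H^3(X)\oplus H^1(C)$ is a split injection. The ranks agree, because $h^{3,0}(X)=0$. It is therefore an isomorphism of integral Hodge structures, after a Tate twist of $H^3(X)$. This gives the isomorphism of tori.

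If $C=\P^1$, then $w=0$ and $\iota^*=-\id$. Thus $\Phi(a)\cdot\Phi(b)=-a\cdot b$ for $a,b\in\Lambda$. This says that $\Phi$ respects the principal polarizations; the sign is the same as for the blow-up of a curve in \cite[Lemma~3.11]{CG72}.

\smallskip
(2) Take $S=B$, and write $\chi_C=1-g(C)$, and similarly $\chi_B$ and $\chi_T$. The torsors \eqref{eq-torsor} give an Euler sequence on $M^\circ$,
\[
0\to\psi^*\mc A\to\mc Hom_{\psi^*\mc A}(\psi^*\mc V,\mc Q)\to T_{M^\circ/C}\to0 .
\]
The middle term has determinant $\mc O(3H)\otimes\psi^*\Nm_{B/C}(\det V)^{-1}$. As $M\setminus M^\circ$ has codimension at least $2$, comparison with \eqref{eq-K} gives
\[
\det\mc G\simeq\omega_C\otimes\det\mc A\otimes\Nm_{B/C}(\det V).
\]
Here $\deg\mc G=\chi_T+\chi_C$ and $\deg\mc A=\chi_B-2\chi_C$, so $\deg V=\chi_T-\chi_B+5\chi_C$. By Proposition~\ref{prop-bundle}~(2),
\[
\chi(\mc E)=\chi(V)=\chi_T+2\chi_B+5\chi_C .
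\]

Next tensor \eqref{eq-E} with $\mc E^\vee$. Proposition~\ref{prop-bundle}~(2) and (3) show that $R^i\vp_*\mc End(\mc E)=0$ for $i>0$. The finite torsion-free $\mc O_C$-algebra $\vp_*\mc End(\mc E)$ contains $\mc A$ and equals it generically. It equals $\mc A$ because $B$ is normal. Hence $\chi(\mc End(\mc E))=\chi_B$.

Put $k=(-K_X)^3$ and $m=-K_X\cdot c_2(\mc E)$. Since $\chi(\mc O_X)=\chi_C$, Riemann--Roch gives
\[
\chi(\mc E)=\tfrac12k-m+4\chi_C,
\qquad
\chi(\mc End(\mc E))=\tfrac12k-2m+4\chi_C .
\]
Eliminating $m$, we obtain $k=6\chi_B+4\chi_T+12\chi_C$, as required. \qed

\section{Related results}\label{sec-related}

Theorems~\ref{mainthm-emb} and~\ref{mainthm-inv} are due to Fukuoka, and only the proofs are offered as new. Several of the ingredients have earlier sources.

Embedding a Fano variety by a vector bundle, and recognizing the image as a linear section, is Mukai's method \cite{Mukai89}. Over a field, the quadratic and cubic extensions attached to a sextic del Pezzo surface, and the corresponding vector bundles, were studied by Blunk \cite{Blunk10}. Identity \eqref{eq-gram} reflects the well-known fact that the Picard lattice of such a surface is stably a permutation module.

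The work closest to Section~\ref{sec-bundle} is that of Kuznetsov \cite{Kuznetsov}, which followed \cite{AHTVA}. For families with Du Val fibers, he realizes the two coverings as moduli spaces of sheaves with Hilbert polynomial $(n+1)(3n+r)$. Our $\mc F$ plays the role of his universal sheaf. He also points out that Weil restriction along an \'etale double covering produces fibrations in $(\P^2)^2$ whose linear sections are families of sextic del Pezzo surfaces. His analysis starts from the minimal resolution of a fiber. We restrict to curves of genus one instead, which covers non-normal fibers as well. According to \cite[\S8]{Fukuoka}, Addington, Auel, Bernardara and Faenzi constructed extensions with general fiber $(\P^2)^2$ for Du Val families, under assumptions on the discriminant.

The scheme $M$ compactifies the Weil restriction of $\P(V)$ along $p$. It is a global form of a standard local model of Pappas and Rapoport, and the passage to matrices in Proposition~\ref{prop-ambient} is theirs \cite[\S\S2, 4]{PR03}. The singular fibers of $M$ are also familiar from the study of punctual Quot schemes of curves; see \cite{Ito25}.

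\begin{thebibliography}{AHTVA16}

\bibitem[AHTVA16]{AHTVA}
N.~Addington, B.~Hassett, Y.~Tschinkel and A.~V\'arilly-Alvarado, \emph{Cubic fourfolds fibered in sextic del Pezzo surfaces}, arXiv:1606.05321.

\bibitem[Blu10]{Blunk10}
M.~Blunk, \emph{Del Pezzo surfaces of degree 6 over an arbitrary field}, J. Algebra \textbf{323} (2010), 42--58.

\bibitem[CG72]{CG72}
C.~H. Clemens and P.~A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. (2) \textbf{95} (1972), 281--356.

\bibitem[Fuj90]{Fujita90}
T.~Fujita, \emph{On del Pezzo fibrations over curves}, Osaka J. Math. \textbf{27} (1990), 229--245.

\bibitem[Fuk20]{Fukuoka}
T.~Fukuoka, \emph{Relative linear extensions of sextic del Pezzo fibrations over curves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020), 1371--1409. Section numbers refer to arXiv:1803.01264.

\bibitem[HW81]{HW81}
F.~Hidaka and K.~Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. \textbf{4} (1981), 319--330.

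\bibitem[Ito25]{Ito25}
A.~Ito, \emph{A remark on some punctual Quot schemes on smooth projective curves}, arXiv:2504.01335.

\bibitem[Kuz17]{Kuznetsov}
A.~Kuznetsov, \emph{Derived categories of families of sextic del Pezzo surfaces}, arXiv:1708.00522.

\bibitem[Mor82]{Mori82}
S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. (2) \textbf{116} (1982), 133--176.

\bibitem[Muk89]{Mukai89}
S.~Mukai, \emph{Biregular classification of Fano $3$-folds and Fano manifolds of coindex $3$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989), 3000--3002.

\bibitem[PR03]{PR03}
G.~Pappas and M.~Rapoport, \emph{Local models in the ramified case. I. The EL-case}, J. Algebraic Geom. \textbf{12} (2003), 107--145.

\bibitem[Rei94]{Reid94}
M.~Reid, \emph{Nonnormal del Pezzo surfaces}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 695--727.

\end{thebibliography}

\end{document}
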